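\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue, urlcolor = blue]{hyperref}
\usepackage{natbib}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pmin}{\pi_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

\title{\bf The Oaxaca-Blinder Estimator\\ for Sub-Gaussian Designs}
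\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomization-based theory for covariate adjustment either restricts the regression model to a small class, or needs a design with independence structure that sample splitting can exploit. We show that neither is necessary. Under every design whose assignment vector is sub-Gaussian, any stable learning algorithm can be turned into a treatment effect estimator that is asymptotically linear, is at least as precise as an oracle who knows the algorithm's limit, and comes with a confidence interval. The best variance in any model class with metric entropy $o(n)$ is attainable. The sub-Gaussian condition is sharp: if the moments of the design may grow any faster, there are experiments in which an exactly correct linear model with $o(n)$ parameters improves no estimator by more than a constant factor.
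\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper asks which experimental designs allow machine learning to be used for covariate adjustment, when the assignment of treatment is the only source of randomness. Our starting point is the generalized Oaxaca-Blinder estimator of \citet{guo2023}, which extends the linear adjustment of \citet{lin2013} by imputing missing potential outcomes from nonlinear regressions. Guo and Basse proved that it is asymptotically linear in a completely randomized experiment, provided that the fitted functions are \textit{stable} (they approach a nonrandom sequence) and satisfy a Donsker-type entropy condition. They named the removal of the entropy condition as the leading open problem, and left other designs for future work.

A full solution would have four properties.
\begin{enumerate}
\item \textit{Arbitrary learners}.\\
There is no entropy condition and no requirement on the rate of convergence.
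\item \textit{General designs}.\\
The assignments may be dependent, and the dependence need not have any particular form.
\item \textit{Oracle precision}.\\
Having to learn the regression function costs nothing to first order, and whatever balance the design provides is kept.
\item \textit{Randomization-based inference}.\\
Confidence intervals are valid for a fixed population, with no outcome model.
\end{enumerate}

Existing methods obtain property 1 or property 2, but not both. On the first side, \citet{lei2021} and \citet{lu2025debiased} debias high-dimensional least squares under complete randomization. \citet{su2023} allow any stable learner under Bernoulli assignment, and \citet{lu2025} do so under Bernoulli, complete and stratified randomization, by constructing folds that are conditionally independent. That approach has been carried to survey designs \citep{an2026} and, by deleting neighborhoods from the training folds, to network experiments \citep{yu2026}. \citet{li2026} use a martingale argument, which needs every assignment to have positive probability given the past and weights by those conditional probabilities. Each of these arguments is built around a particular factorization of the design. We know of no suitable factorization for the Gram--Schmidt walk \citep{harshaw2024}, for example, in which one random walk couples all of the assignments. On the second side, \citet{middleton2018} and \citet{chang2023} treat general designs, but only for parametric models of fixed dimension.

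We show that all four properties can be had under a tail condition on the design, and that no weaker tail condition will do.

\begin{theorem}
\label{informal}
\textup{\textbf{(Main result, informal)}}\\
Suppose that the assignment probabilities are bounded away from zero and one.
\begin{enumerate}[(i)]
\item If the $L^q$ norms of standardized linear statistics of the assignment vector are $\mathcal{O}(\sqrt{q})$, then every stable learner yields an asymptotically linear estimator that is as precise as the corresponding oracle. The smallest oracle variance in any class with metric entropy $o(n)$ can be attained.
\item For every rate of growth faster than $\sqrt{q}$, there is a design with that rate under which no estimator attains the oracle variance, even for a correctly specified linear model with $o(n)$ parameters.
\end{enumerate}
\end{theorem}

Part (i) is made precise in Theorems \ref{expansion}--\ref{intervals}, and part (ii) in Theorem \ref{sharpness}. One virtue of the original estimator is lost. Ours uses matrices that must be computed from the design, and we make no claim that this is cheap.

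\subsection{The potential outcomes model}

A two-arm experiment has $n$ units with fixed potential outcomes $(y_{1i}, y_{0i})$ and random assignments $Z_i \in \{0,1\}$. We stack the potential outcomes into one vector $y \in \R^N$, where $N = 2n$. The experiment reveals the coordinates of $y$ in a random set $S \subseteq \{1, \dots, N\}$. The law of $S$ is the \textit{design}; it is known and does not depend on $y$. The estimand is
\begin{align*}
\tau = \frac{1}{N} \sum_{j = 1}^N c_j y_j, \qquad |c_j| \leq 2,
\end{align*}
and the sample average treatment effect corresponds to $c_j = \pm 2$. Our positive results use nothing else about the structure of $S$. They therefore also cover multi-arm experiments, exposure contrasts under interference \citep{aronow2017}, and survey means. Covariates are fixed and known, and enter only through the learner.

We write $D_j = \mathbf{1}\{ j \in S \}$ and $\pi_j = \E D_j$. The norms $\| v \|$ and $\| v \|_q$ are the Euclidean and $\ell_q$ norms. Their averaged versions are $\| v \|_N = N^{-1/2} \| v \|$ and $\| v \|_{N,4} = N^{-1/4} \| v \|_4$. For symmetric matrices, $\preceq$ is the positive semidefinite order.

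\section{Generalizing sample splitting} \label{the_estimator}

\subsection{Beyond independent folds}

Any vector of predictions $f \in \R^N$ defines a difference estimator \citep{cassel1976},
\begin{align}
\label{difference}
\hat{\tau}_{\mathsf{diff}}(f) = \frac{1}{N} \sum_{j = 1}^N c_j \left[ f_j + \frac{D_j}{\pi_j} (y_j - f_j) \right] = \tau + \frac{w^{\top} (y - f)}{N}, \qquad w_j := c_j \left( \frac{D_j}{\pi_j} - 1 \right).
\end{align}
The choice $f = 0$ gives the Horvitz--Thompson estimator. Under complete randomization, a prediction-unbiased regression fit gives the generalized Oaxaca-Blinder estimator. When $f$ is nonrandom, we call (\ref{difference}) the \textit{oracle} for $f$. It is unbiased, and $N$ times its variance is $V(y - f)$, where
\begin{align*}
V(v) = \frac{1}{N} v^{\top} \Sigma v, \qquad \Sigma = \E [ w w^{\top} ].
\end{align*}

Replacing $f$ by a fitted vector $\hat{f}$ changes the estimator by $w^{\top} (f - \hat{f}) / N$. Because $\hat{f}$ depends on $w$, this can be of order $\| \hat{f} - f \|_N$, which is far larger than $N^{-1/2}$. An entropy condition keeps the term small by restricting $\hat{f}$. Sample splitting keeps it small by using $\hat{f}$ only on \textit{units} whose assignments are unaffected by the training data. In a general design there may be no such units.

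Our approach is to use $\hat{f}$ only in \textit{directions} of $\R^N$ that the training data have not disturbed too much. The disturbed directions are then handled by a linear imputation rule chosen for the design.

\subsection{Sub-Gaussian designs}

\begin{assumption}
\label{design}
\textup{\textbf{(Sub-Gaussian design)}}\\
There are constants $\pmin, \kappa > 0$ such that $\pi_j \geq \pmin$ for all $j$, and
\begin{align}
\label{subgaussian}
\E \exp \{ u^{\top} (D - \pi) \} \leq \exp \{ \kappa^2 \| u \|^2 / 2 \} \quad \text{for all } u \in \R^N.
\end{align}
\end{assumption}

Up to constants, (\ref{subgaussian}) is equivalent to the bound $(\E | u^{\top} (D - \pi) |^q)^{1/q} \leq \kappa \sqrt{q} \| u \|$ for all even $q$ \citep[Proposition 2.5.2]{vershynin2018}. In a two-arm experiment it is enough to check it for $Z$, at the cost of doubling $\kappa^2$. Section \ref{examples} gives examples. With $\sigma := 2 \kappa / \pmin$, Assumption \ref{design} implies
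\begin{align}
\label{w_subgaussian}
\E \exp \{ u^{\top} w \} \leq \exp \{ \sigma^2 \| u \|^2 / 2 \} \qquad \text{and} \qquad \Sigma \preceq \sigma^2 I.
\end{align}

\subsection{The estimator}

Fix a training fraction $\rho \in (0, 1]$. Let $A$ contain each index with probability $\rho$, independently across indices and independently of $S$. The learner is any rule that maps $U := (A, S \cap A)$, the outcomes $(y_j)_{j \in S \cap A}$, the covariates, and possibly an independent random seed to a vector $\hat{f} \in \R^N$. Three matrices complete the construction. None of them depends on the outcomes or the learner.

\medskip
\textit{The disturbed directions}. Let $\Sigma_U = \E [ w w^{\top} \mid U ]$, and define
\begin{align}
\label{P}
P = \text{the projection onto the eigenvectors of $\Sigma_U$ with eigenvalue above $4 \sigma^2$}.
\end{align}
It is safe to use $\hat{f}$ on the orthogonal complement of these directions. Giving up the rest adds an error with second moment matrix $\Gamma = \E [ P w w^{\top} P ]$. Since $U$ carries at most $\rho N$ bits of information about $S$, the trace of $\Gamma$ is only $\mathcal{O}(\rho N)$. This resembles information bounds on selection bias \citep{russo2016} and the pinning lemmas of \citet{montanari2008} and \citet{raghavendra2012}.

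\medskip
\textit{The directions that are disturbed repeatedly}. A small trace is not enough, since $y$ may lie along a leading eigenvector of $\Gamma$. We set such directions aside in advance. Let $t = \rho^{1/5}$ and
\begin{align*}
\K = \Big\{ K \succeq 0 \, : \, \frac{1}{N} \sum_{j = 1}^N K_{jj}^2 \leq 1 \Big\}, \qquad \mathcal{Q} = \Big\{ Q \, : \, 0 \preceq Q \preceq I, \ \max_j Q_{jj} \leq t \Big\}.
\end{align*}
The set $\K$ contains $v v^{\top}$ whenever $\| v \|_{N,4} \leq 1$. Choose
\begin{align}
\label{Q}
Q \in \argmin_{Q \in \mathcal{Q}} \max_{K \in \K} \Psi(Q, K), \qquad \Psi(Q, K) := \Tr \big( K \big[ (I - Q)(\Sigma + \Gamma / t)(I - Q) - \Sigma \big] \big).
\end{align}

\textit{Linear imputation}. In the directions selected by $Q$, the missing outcomes are imputed by kernel interpolation with a least favorable kernel. Choose
\begin{align}
\label{K}
K_{\star} \in \argmax_{K \in \K} \Phi(K), \qquad \Phi(K) := \E \Big[ \min_{u \, : \, u_j = 0 \text{ for } j \notin S} (Q w - u)^{\top} (I + K) (Q w - u) \Big],
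\end{align}
and put $\hat{y} = G_{\cdot S} G_{SS}^{-1} y_S$, where $G = I + K_{\star}$ and subscripts select rows and columns. (If $S$ is empty, $\hat{y} = 0$.) The vector $\hat{y}$ agrees with $y$ on $S$. Both (\ref{Q}) and (\ref{K}) are convex programs with continuous objectives over compact sets, so solutions exist. Semidefinite programming was used by \citet{chen2020} to find worst-case linear estimators under a known sampling law, and (\ref{K}) is in that spirit.

\begin{algorithm}[H]
\caption{The projected Oaxaca-Blinder method}
\label{algorithm}
\begin{algorithmic}[1]
\State \textbf{Input}. The design, the data $(S, y_S)$, a learner, and a training fraction $\rho$.
\State From the design alone, compute $Q$ and $K_{\star}$ by (\ref{Q}) and (\ref{K}).
\State Draw $A$, and train the learner on $S \cap A$ to obtain $\hat{f}$.
\State Compute $P$ by (\ref{P}), and the linear imputation $\hat{y}$.
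\State Combine the two sets of predictions: $\tilde{f} = (I - P)(I - Q) \hat{f} + Q \hat{y}$.
\State \textbf{Return} $\hat{\tau} := \hat{\tau}_{\mathsf{diff}}(\tilde{f})$.
\end{algorithmic}
\end{algorithm}

\subsection{An illustration}

Suppose that the $Z_i$ are independent. Call a unit \textit{revealed} if one of its two coordinates lies in $A$. The vector $m = \E [ w \mid U ]$ equals $w$ on the revealed units and vanishes elsewhere. We have $\Sigma_U = m m^{\top} + \Cov(w \mid U)$, and the second matrix lives on the unrevealed units and is at most $\sigma^2 I$. Whenever $\| m \| > 2 \sigma$, therefore, $P$ is the projection onto $m$ and $(I - P) w = w - m$. Also $\Gamma \preceq \E [ m m^{\top} ] \preceq 2 \rho \Sigma$, so there are no directions to set aside.

With $Q = 0$, Algorithm \ref{algorithm} then adjusts the unrevealed units and leaves the others alone. This is ordinary sample splitting. In a dependent design, the matrices $P$ and $Q$ take over the role of the folds.

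\section{Theoretical results} \label{main_results}

Throughout this section Assumption \ref{design} is in force, and $C$ denotes a constant that depends only on $\kappa$ and $\pmin$ unless stated otherwise. Asymptotic statements refer to a sequence of populations and designs with $N \rightarrow \infty$ and with $\kappa, \pmin$ fixed. All proofs are in the appendix.

\subsection{Asymptotic linearity}

The main result is a finite-sample expansion. It holds simultaneously for all comparison vectors $f$.

\begin{theorem}
\label{expansion}
\textup{\textbf{(Linear expansion)}}\\
Consider any $\rho \in (0, 1]$, any learner, and any nonrandom $y, f \in \R^N$. Put $e = y - f$ and $r = (I - Q) e$. Then $\hat{\tau} - \tau = w^{\top} r / N + R$, where
\begin{align}
\label{remainder}
N \, \E R^2 \leq 12 \sigma^2 \, \E \| \hat{f} - f \|_N^2 + C \rho^{1/5} \big( \| y \|_{N,4}^2 + \| f \|_{N,4}^2 \big).
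\end{align}
The nonrandom vector $r$ satisfies
\begin{align}
\label{r_properties}
V(r) \leq V(e) + C \rho^{1/5} \| e \|_{N,4}^2, \qquad \| r \|_N \leq \| e \|_N, \qquad \max_j \frac{|r_j|}{\sqrt{N}} \leq \big( N^{-1/4} + \rho^{1/10} \big) \| e \|_{N,4}.
\end{align}
\end{theorem}

The leading term is the error of an oracle whose residual is $r$. By (\ref{r_properties}), this oracle is essentially at least as precise as the oracle for $f$, and no coordinate of $r$ dominates. Taking $f = y$ makes $r = 0$. So even for a learner that never settles down, $N$ times the mean squared error of $\hat{\tau}$ is at most a constant times the learner's prediction error, plus $C \rho^{1/5} \| y \|_{N,4}^2$.

To get the oracle's constant, we use the stability condition of \citet{guo2023}, applied to the training subsample.

\begin{definition}
\textup{\textbf{(Stability)}}\\
A sequence of learners is \underline{stable} with target $f$ if $f$ is nonrandom and $\| \hat{f} - f \|_N \xrightarrow{p} 0$.
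\end{definition}

\begin{corollary}
\label{linearity}
\textup{\textbf{(Asymptotic linearity)}}\\
Suppose that $\rho \rightarrow 0$, the learner is stable with target $f$, and $\| y \|_{N,4}$, $\| f \|_{N,4}$ are bounded. Then
\begin{align*}
\sqrt{N} (\hat{\tau} - \tau) = \frac{w^{\top} r}{\sqrt{N}} + o_p(1), \qquad V(r) \leq V(y - f) + o(1), \qquad \max_j |r_j| = o(\sqrt{N}).
\end{align*}
\end{corollary}

Both $\rho$ and $\| \hat{f} - f \|_N$ may tend to zero arbitrarily slowly. The target $f$ need not be close to $y$, and the learner need not be prediction unbiased.

\subsection{Oracle efficiency}

Stability can always be arranged when predictions are drawn from a class that is not too large. Let $\F \subseteq \R^N$ be a bounded set of prediction vectors, let $\overline{\F}$ be its closed convex hull, and let $\mathsf{N}(\F, \varepsilon)$ be its $\varepsilon$-covering number in the norm $\| \cdot \|_N$. We fit the class by minimizing an estimate of the design variance, as \citet{middleton2018} and \citet{chang2023} do for parametric models:
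\begin{align}
\label{learner}
\hat{f} = \argmin_{f \in \overline{\F}} \, (\tilde{y} - f)^{\top} (\Sigma + \rho I) (\tilde{y} - f), \qquad \tilde{y}_j = \frac{\mathbf{1} \{ j \in S \cap A \}}{\rho \pi_j} \, y_j.
\end{align}

\begin{theorem}
\label{efficiency}
\textup{\textbf{(Oracle efficiency)}}\\
Suppose that $\| y \|_{N,4} \leq B$ and $\| f \|_{N,4} \leq B$ for all $f \in \F$. Let $\varepsilon \in [N^{-1/2}, 1]$ satisfy $\log \mathsf{N}(\F, \varepsilon) \leq N \varepsilon^2$, and use the learner (\ref{learner}) with $\rho = \varepsilon^{1/6}$. Then
\begin{align}
\label{oracle_inequality}
N \, \E (\hat{\tau} - \tau)^2 \leq \min_{f \in \overline{\F}} V(y - f) + C \varepsilon^{1/60},
\end{align}
where $C$ depends only on $\kappa$, $\pmin$ and $B$. Moreover, $\E \| \hat{f} - f^* \|_N^2 \leq C \rho$ for a nonrandom $f^* \in \overline{\F}$.
\end{theorem}

If $\log \mathsf{N}(\F, \delta) = o(N)$ for each fixed $\delta > 0$, then we may take $\varepsilon \rightarrow 0$. The best oracle variance in the class is then attained, uniformly over populations, and Corollary \ref{linearity} applies. We have not tried to optimize the exponent in (\ref{oracle_inequality}).

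If $0 \in \F$, the estimator is asymptotically no worse than the Horvitz--Thompson estimator. Guarantees of this kind are absent from \citet{guo2023}, and were obtained under complete randomization by \citet{cohen2024}.

\subsection{Confidence intervals}

A sub-Gaussian design need not obey a central limit theorem, so we give two intervals. The first is always available. The second is the Wald interval, and it needs a central limit theorem only for \textit{unadjusted} linear statistics.

\begin{definition}
\textup{\textbf{(Asymptotically Gaussian designs)}}\\
A sequence of designs is \underline{asymptotically Gaussian} if $w^{\top} v / \sqrt{N V(v)} \xrightarrow{d} \mathcal{N}(0, 1)$ for all nonrandom vectors $v$, along any subsequence on which $\| v \|_N$ is bounded, $V(v)$ is bounded away from zero, and $\max_j |v_j| = o(\sqrt{N})$.
\end{definition}

For weights $\lambda_j \geq 0$, define $\widehat{\mathsf{MSE}}(\lambda) = \tfrac{1}{N} \sum_{j \in S} \lambda_j (y_j - \hat{f}_j)^2 / \pi_j$. Write $\widehat{\mathsf{MSE}}$ when all of the weights equal one.

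\begin{theorem}
\label{intervals}
\textup{\textbf{(Confidence intervals)}}\\
Assume the conditions of Corollary \ref{linearity}, and put $e = y - f$.
\begin{enumerate}[(a)]
\item If $\| e \|_N$ is bounded away from zero, then $\hat{\tau} \pm \sigma \{ 2 \log(2 / \alpha) \widehat{\mathsf{MSE}} / N \}^{1/2}$ covers $\tau$ with probability at least $1 - \alpha - o(1)$.
\item Suppose that the designs are asymptotically Gaussian. Let $\hat{V}$ be any statistic that exceeds a positive constant with probability tending to one and satisfies $\hat{V} \geq V(e) - o_p(1)$. Then $\hat{\tau} \pm z_{1 - \alpha/2} (\hat{V} / N)^{1/2}$ covers $\tau$ with probability at least $1 - \alpha - o(1)$.
\item If $\Sigma \preceq \diag(\lambda)$ for uniformly bounded weights $\lambda_j$, then $\widehat{\mathsf{MSE}}(\lambda) \geq V(e) - o_p(1)$. The choice $\lambda_j = \sigma^2$ is always allowed.
\end{enumerate}
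\end{theorem}

Part (b) says that a variance estimator which is conservative for the oracle is also conservative for $\hat{\tau}$. Complete randomization is asymptotically Gaussian \citep{li2017}, and Neyman's bound allows $\lambda_j = \tfrac{n}{n - 1} c_j^2 / \pi_j$. Up to a factor $1 + o(1)$, parts (b) and (c) then give the interval of \citet{guo2023}.

\section{Examples} \label{examples}

\subsection{The Gram--Schmidt walk}

This design balances a covariate matrix $X$, with largest row norm $\xi$, subject to a robustness parameter $\phi \in (0, 1)$. \citet{harshaw2024} prove that $z = 2Z - \mathbf{1}$ has mean zero and satisfies
\begin{align*}
\E \exp \{ a^{\top} z \} \leq \exp \{ \| a \|^2 / (2 \phi) \}, \qquad \Cov(z) \preceq \big( \phi I + (1 - \phi) \xi^{-2} X X^{\top} \big)^{-1}.
\end{align*}
Thus Assumption \ref{design} holds with $\kappa^2 = 1 / (2 \phi)$, whatever the covariates are. The oracle's error is $z^{\top} (y_1 - f_1 + y_0 - f_0) / n$, where the subscripts here refer to the two arms. For a class with entropy $o(n)$, Theorem \ref{efficiency} gives
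\begin{align*}
n \, \E (\hat{\tau} - \tau)^2 \leq \min_{f \in \overline{\F}, \, \beta} \frac{1}{n} \left[ \frac{1}{\phi} \| y_1 + y_0 - f_1 - f_0 - X \beta \|^2 + \frac{\xi^2}{1 - \phi} \| \beta \|^2 \right] + o(1).
\end{align*}
The design's ridge regression guarantee is kept, and now applies to what remains after the best nonlinear adjustment.

\subsection{Negatively associated designs}

Suppose that the indicators are negatively associated \citep{joagdev1983}. When the entries of $u$ share a sign, the moment generating function is at most the product of the marginal ones. Splitting $u$ into its positive and negative parts, and applying the Cauchy--Schwarz inequality and Hoeffding's lemma, gives (\ref{subgaussian}) with $\kappa^2 = 1/2$.

This covers complete, stratified and pair randomization, for which \citet{lu2025} already provide a simpler method. It also covers the pivotal method \citep{dubhashi2007} and all strongly Rayleigh designs \citep{borcea2009}, including determinantal and rejective sampling.

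\subsection{Rerandomization and interference}

Conditioning on an event of probability at least $a$ multiplies $L^q$ norms by at most $1/a$. Hence rerandomization \citep{morgan2012} of a sub-Gaussian design, by any rule whose acceptance probability is bounded below, again satisfies (\ref{subgaussian}). The probabilities $\pi_j$ are those of the rerandomized design, and equal $1/2$ if the original design and the rule are symmetric in the two arms.

If the exposure indicators $D_j$ in a network experiment have a dependency graph of maximum degree $\Delta$, then (\ref{subgaussian}) holds with $\kappa^2 = (\Delta + 1)/4$, by the coloring argument of \citet{janson2004}. These operations can be combined: Algorithm \ref{algorithm} needs no new theory for a rerandomized network experiment, provided that the exposure probabilities stay bounded below.

\subsection{Model classes}

The following classes have entropy $o(N)$ at every fixed scale. For the first two, see Theorems 2.7.1 and 2.6.7 of \citet{vdv1996}.
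\begin{itemize}
\item H\"older balls on $[0, 1]^d$ with any smoothness $s > 0$. This includes the non-Donsker range $s \leq d/2$.
\item Uniformly bounded VC-subgraph classes of dimension $o(N)$.
\item Linear models with $d = o(N)$ covariates, or with $s$ nonzero coefficients and $s \log(e d / s) = o(N)$, restricted to $\| f \|_{N,4} \leq B$. Nothing is assumed about leverages or restricted eigenvalues.
\end{itemize}

\section{The limits of covariate adjustment} \label{limits}

The entropy condition $o(N)$ cannot be weakened. In a two-arm experiment, let $\F$ consist of the vectors with entries in $[-1, 1]$ on a fixed set of $\lceil \delta N \rceil$ coordinates and zero elsewhere. Its entropy is $\mathcal{O}(\delta N)$ at each scale, and the oracle variance is zero for $y \in \F$. If those entries are independent random signs, however, the unobserved ones cannot be predicted, and every estimator has average risk $N \, \E(\hat{\tau} - \tau)^2 \geq \delta \pmin$.

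It is less obvious that the tail condition matters. The oracle's variance depends only on second moments of the design, and a bound on $\Sigma$ is enough for parametric models \citep{chang2023}. Nevertheless, the growth rate $\sqrt{q}$ is exactly the right one.

\begin{theorem}
\label{sharpness}
\textup{\textbf{(Sub-Gaussianity cannot be relaxed)}}\\
Let $\omega(q) \geq 1$ be any function with $\omega(q) \rightarrow \infty$. There is a sequence of two-arm designs, with $n \rightarrow \infty$ and treatment probabilities in $[1/4, 1/2]$, such that
\begin{align}
\label{moments}
\big( \E | a^{\top} (Z - \E Z) |^q \big)^{1/q} \leq 4 \, \omega(q) \sqrt{q} \, \| a \| \quad \text{for all } a \in \R^n \text{ and all even } q.
\end{align}
There are also classes $\F_n \subseteq [-2, 2]^{2n}$, lying in linear subspaces of dimension $d_n = o(n)$, such that every estimator $T$ of the sample average treatment effect satisfies
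\begin{align}
\label{lower_bound}
\sup_{y \in \F_n} \P \left( |T - \tau| \geq \frac{1}{9 \sqrt{n}} \right) \geq \frac{1}{5}.
\end{align}
In the sub-exponential case $\omega(q) = \sqrt{q}$, one can take $d_n \leq 7 \sqrt{n}$.
\end{theorem}

For $y \in \F_n$ the oracle makes no error at all, and under a sub-Gaussian design Theorem \ref{efficiency} would give $\sqrt{n}(\hat{\tau} - \tau) \xrightarrow{p} 0$. Under the designs of Theorem \ref{sharpness}, no estimator beats the rate of the unadjusted one.

The construction is simple. The units are the edges of a bipartite graph, the outcome model is additive in the two endpoints, and an edge is treated when coins tossed at its endpoints disagree. The data then say nothing about one direction of the model, and a slight bias in the coins makes that direction matter for $\tau$. Similar distributions have been used to show that bounded independence does not preserve graph connectivity \citep{alon2008, doron2020}.

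The order $\sqrt{n}$ in the last claim is the right one for models with balanced leverages, by a standard calculation \citep[compare][]{lei2021}. Suppose only that $\pi_j \geq \pmin$ and that $\Cov(D)$ and $\| y \|_N$ are bounded. Let $X \in \R^{N \times d}$ have orthonormal columns and rows of squared norm $\mathcal{O}(d/N)$. Put $e = y - X X^{\top} y$ and $\Omega = \diag(D_j / \pi_j)$. Then $\E \| X^{\top} \Omega X - I \|_F^2 = \mathcal{O}(d^2 / N)$, while $\E \| X^{\top} \Omega e \|^2$ and $\E \| X^{\top} w \|^2$ are $\mathcal{O}(d)$. When $d = o(\sqrt{N})$, weighted least squares therefore differs from its oracle by $N^{-1} w^{\top} X (X^{\top} \Omega X)^{-1} X^{\top} \Omega e = o_p(N^{-1/2})$. Under sub-exponential designs the barrier at $\sqrt{N}$ parameters is thus a property of the problem, while under sub-Gaussian designs it moves all the way to $N$.

\section{Conclusion}

The Donsker condition of \citet{guo2023} can be removed under every sub-Gaussian design, and no larger class of designs defined by a faster rate of moment growth has this property. Independence between folds is a convenient way to remove it, but is not needed.

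Our results concern what is statistically possible, and two practical problems remain. First, Algorithm \ref{algorithm} needs the conditional second moment $\Sigma_U$ and the solutions of two convex programs over $N \times N$ matrices. We have treated these as exact, and have not studied the cost or error of approximating them by simulation. Second, the learner sees only a vanishing fraction of the data, and our remainder bounds decay slowly. Where conditionally independent folds exist, cross-fitting is the better tool. It would be valuable to have a method of similar simplicity for designs such as the Gram--Schmidt walk.

\newpage
\newpage
\section{Appendix}

\subsection{Proofs}

Assumption \ref{design} is in force except in the proof of Theorem \ref{sharpness}. We write $J = I - Q$, so that $0 \preceq J \preceq I$. Recall that $t = \rho^{1/5} \leq 1$.

\subsubsection{Training disturbs few directions}

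\begin{lemma}
\label{trace}
We have $(I - P) \Sigma_U (I - P) \preceq 4 \sigma^2 I$, $\Gamma \preceq \Sigma$, and $\Tr \Gamma \leq 5 \sigma^2 \rho N$.
\end{lemma}

\begin{proof}
The first claim is the definition of $P$. Since $P$ is a spectral projection of $\Sigma_U$, we have $P \Sigma_U P \preceq \Sigma_U$, and taking expectations gives the second.

For the third, fix a possible value $(a, s)$ of $U$. Because $A$ is independent of $S$, conditioning on $U = (a, s)$ has the same effect on $S$ as conditioning on the event $E = \{ S \cap a = s \}$. Let $P_0$ be the corresponding value of $P$, let $k$ be its rank, and put $X = \| P_0 w \|^2 / (4 \sigma^2)$. With $g$ an independent standard Gaussian vector, (\ref{w_subgaussian}) gives
\begin{align*}
\E e^X = \E \exp \left\{ \frac{g^{\top} P_0 w}{\sqrt{2} \sigma} \right\} \leq \E \exp \left\{ \frac{\| P_0 g \|^2}{4} \right\} = 2^{k/2}.
\end{align*}
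By Jensen's inequality,
\begin{align*}
\E [ X \mid E ] \leq \log \E [ e^X \mid E ] \leq \frac{k \log 2}{2} + \log \frac{1}{\P(E)}.
\end{align*}
On the other hand, $4 \sigma^2 \E [ X \mid E ]$ is a sum of $k$ eigenvalues that exceed $4 \sigma^2$, so $k \leq \E [ X \mid E ]$. Hence $(1 - \tfrac{1}{2} \log 2) \E [ X \mid E ] \leq \log (1 / \P(E))$.

Averaging the right-hand side over $s$ gives the entropy of $S \cap a$, which is at most $|a| \log 2$. Since $\E |A| = \rho N$,
\begin{align*}
\Tr \Gamma = \E \| P w \|^2 \leq \frac{4 \log 2}{1 - \tfrac{1}{2} \log 2} \, \sigma^2 \rho N \leq 5 \sigma^2 \rho N. \qedhere
\end{align*}
\end{proof}

\subsubsection{Setting directions aside costs little}

\begin{lemma}
\label{set_aside}
For every $v \in \R^N$,
\begin{align*}
V(J v) \leq V(v) + 20 \sigma^2 t \| v \|_{N,4}^2 \qquad \text{and} \qquad v^{\top} J \Gamma J v \leq 21 \sigma^2 t N \| v \|_{N,4}^2.
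\end{align*}
\end{lemma}

\begin{proof}
We will show that the value of (\ref{Q}) is at most $20 \sigma^2 t N$. Taking $K = v v^{\top}$ with $\| v \|_{N,4} \leq 1$ then gives
\begin{align*}
v^{\top} J \Sigma J v + t^{-1} v^{\top} J \Gamma J v \leq v^{\top} \Sigma v + 20 \sigma^2 t N.
\end{align*}
Both terms on the left are nonnegative and $v^{\top} \Sigma v \leq \sigma^2 N$, so both claims follow by homogeneity.

The function $\Psi$ is continuous, convex in $Q$ and linear in $K$, and the sets $\mathcal{Q}$ and $\K$ are compact and convex. By the minimax theorem \citep{sion1958}, it suffices to find for each $K \in \K$ some $Q_K \in \mathcal{Q}$ with $\Psi(Q_K, K) \leq 20 \sigma^2 t N$.

Fix $K$, and let $x$ be a random vector with $\E [ x x^{\top} ] = K$. For a matrix $M \succeq 0$, write $|x|_M = (\E [ x^{\top} M x ])^{1/2}$, which is a seminorm on random vectors. Split $x = x' + x''$, where $x''$ keeps the coordinates with $K_{jj} > t^{-2}$ and $x'$ keeps the others. Then
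\begin{align*}
\E \| x'' \|^2 \leq t^2 \sum_j K_{jj}^2 \leq t^2 N, \qquad \E \| x \|^2 = \Tr K \leq N.
\end{align*}
Since $\Gamma \preceq \Sigma \preceq \sigma^2 I$, this gives $|x''|_{\Gamma} \leq |x''|_{\Sigma} \leq \sigma t \sqrt{N}$ and $|x|_{\Sigma} \leq \sigma \sqrt{N}$.

Let $K' = \E [ x' x'^{\top} ]$, and let $Q_K$ be the projection onto the eigenvectors of $K'$ with eigenvalue above $t^{-3}$. Then $Q_K \preceq t^3 K'$. So the diagonal of $Q_K$ is at most $t$, and it vanishes on the coordinates kept by $x''$. Thus $Q_K \in \mathcal{Q}$ and $Q_K x'' = 0$. With $J_K = I - Q_K$, we have
\begin{align*}
J_K x = J_K x' + x'', \qquad J_K K' J_K \preceq K', \qquad J_K K' J_K \preceq t^{-3} I.
\end{align*}
The first two facts give
\begin{align*}
|J_K x|_{\Sigma} \leq |x'|_{\Sigma} + |x''|_{\Sigma} \leq |x|_{\Sigma} + 2 \sigma t \sqrt{N},
\end{align*}
and so $|J_K x|_{\Sigma}^2 - |x|_{\Sigma}^2 \leq 8 \sigma^2 t N$. The first and third, with Lemma \ref{trace} and $\rho = t^5$, give
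\begin{align*}
|J_K x|_{\Gamma}^2 \leq 2 t^{-3} \Tr \Gamma + 2 \sigma^2 t^2 N \leq 12 \sigma^2 t^2 N.
\end{align*}
Therefore $\Psi(Q_K, K) = |J_K x|_{\Sigma}^2 - |x|_{\Sigma}^2 + t^{-1} |J_K x|_{\Gamma}^2 \leq 20 \sigma^2 t N$.
\end{proof}

\subsubsection{What can hide outside the sample}

The next lemma says that a vector in a fixed ellipsoid which vanishes on $S$ must be small. This is the property that fails in Theorem \ref{sharpness}. The proof uses Gaussian smoothing and a change of measure, in the manner of \citet{audibert2011} and \citet{oliveira2016}.

\begin{lemma}
\label{hidden}
Let $a_1, \dots, a_N \in \R^N$ be nonrandom unit vectors. Call $x \in \R^N$ \underline{hidden} if $\| x \| \leq 1$ and $a_j^{\top} x = 0$ for all $j \in S$. Define
\begin{align*}
H = \sup_{x \textup{ hidden}} \Big( \sum_{j = 1}^N | a_j^{\top} x |^{3/2} \Big)^{2/3}.
\end{align*}
Then $\E H^4 \leq C N^{2/3}$.
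\end{lemma}

\begin{proof}
Put $\theta = \pmin / \kappa^2$. For a set of indices $B$, let $\psi(B) = \theta ( \tfrac{1}{2} \pmin |B| - |B \cap S| )$. Applying (\ref{subgaussian}) with $u = -\theta \mathbf{1}_B$ shows that $\E e^{\psi(B)} \leq 1$ for each nonrandom $B$.

Fix a level $\lambda \in [N^{-1/2}, 1]$, and let $n_{\lambda}(x) = \# \{ j : | a_j^{\top} x | > \lambda \}$. Define
\begin{align*}
B(g) = \{ j : | a_j^{\top} g | > \lambda / 2 \}, \qquad s^2 = \frac{\lambda^2}{8 \log (e N \lambda^2)}, \qquad \nu_x = \mathcal{N}(x, s^2 I).
\end{align*}
The random variable $X_{\lambda} = \log \int e^{\psi(B(g))} \, \nu_0(\mathsf{d} g)$ satisfies $\E e^{X_{\lambda}} \leq 1$, by Fubini's theorem. The Donsker--Varadhan inequality states that $\int h \, \mathsf{d} \nu_x \leq \log \int e^h \, \mathsf{d} \nu_0 + \mathrm{KL}(\nu_x \| \nu_0)$ for bounded $h$. Hence, for every realization of $S$ and every $x$ with $\| x \| \leq 1$,
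\begin{align}
\label{change_of_measure}
\int \psi(B(g)) \, \nu_x(\mathsf{d} g) \leq X_{\lambda} + \frac{1}{2 s^2} = X_{\lambda} + \frac{4 \log (e N \lambda^2)}{\lambda^2}.
\end{align}

Now let $x$ be hidden and $g \sim \nu_x$. If $| a_j^{\top} x | > \lambda$, then $j \in B(g)$ with probability at least $1/2$, by symmetry of the noise. If $j \in S$, then $a_j^{\top} g \sim \mathcal{N}(0, s^2)$, so $j \in B(g)$ with probability at most $2 e^{-\lambda^2 / (8 s^2)} \leq 1 / (N \lambda^2)$. The left-hand side of (\ref{change_of_measure}) is therefore at least $\theta \pmin n_{\lambda}(x) / 4 - \theta / \lambda^2$. Since $\lambda \leq 1$, every hidden $x$ satisfies
\begin{align*}
n_{\lambda}(x) \leq C \lambda^{-2} \big( \log (e N \lambda^2) + X_{\lambda}^+ \big).
\end{align*}

Apply this at the levels $\lambda_k = 2^k N^{-1/2}$, for the integers $k \geq 0$ with $\lambda_k \leq 1$. Because $| a_j^{\top} x | \leq 1$,
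\begin{align*}
\sum_{j = 1}^N | a_j^{\top} x |^{3/2} \leq N \lambda_0^{3/2} + \sum_k (2 \lambda_k)^{3/2} n_{\lambda_k}(x) \leq C N^{1/4} \sum_k 2^{-k/2} \big( k + 1 + X_{\lambda_k}^+ \big).
\end{align*}
The right-hand side does not depend on $x$, so it bounds $H^{3/2}$. We have $\P(X_{\lambda_k} > z) \leq e^{-z}$, and so Minkowski's inequality shows that $H^{3/2}$ has $L^{8/3}$ norm at most $C N^{1/4}$. This is the claim.
\end{proof}

\subsubsection{Linear imputation}

\begin{lemma}
\label{imputation}
For every $y \in \R^N$, we have $\E [ ( w^{\top} Q (y - \hat{y}) )^2 ] \leq C t N \| y \|_{N,4}^2$.
\end{lemma}

\begin{proof}
Write $\delta = Q w$. For $K \in \K$, let $G = I + K$ and let $u(K)$ be the minimizer inside (\ref{K}). Its nonzero part is $G_{SS}^{-1} (G \delta)_S$, which is continuous in $K$. Put $b(K) = \delta - u(K)$. Then $u(K_{\star})^{\top} y = \delta^{\top} \hat{y}$, so the quantity to be bounded is $\E [ ( b(K_{\star})^{\top} y )^2 ]$.

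\textit{Step 1: $\Phi(K) \leq C t N$ for every $K \in \K$.} Let $a_j$ be the $j$th column of $G^{1/2}$ divided by $\sqrt{G_{jj}}$, which is a unit vector. The minimum inside (\ref{K}) is the squared distance from $G^{1/2} \delta = \sum_j \delta_j \sqrt{G_{jj}} \, a_j$ to the span of $\{ a_j : j \in S \}$. By H\"older's inequality with exponents $12$, $4$ and $3/2$, that distance is
\begin{align*}
\sup_{x \text{ hidden}} \sum_{j = 1}^N \delta_j \sqrt{G_{jj}} \, a_j^{\top} x \leq \| \delta \|_{12} \Big( \sum_{j = 1}^N G_{jj}^2 \Big)^{1/4} H.
\end{align*}
Here $\sum_j G_{jj}^2 \leq 4 N$. The $j$th row of $Q$ has squared norm $(Q^2)_{jj} \leq Q_{jj} \leq t$, so (\ref{w_subgaussian}) gives $\E \delta_j^{12} \leq C t^6$. Thus $\E \| \delta \|_{12}^4 \leq (\E \| \delta \|_{12}^{12})^{1/3} \leq C N^{1/3} t^2$. By the Cauchy--Schwarz inequality and Lemma \ref{hidden},
\begin{align*}
\Phi(K) \leq 2 N^{1/2} \big( \E \| \delta \|_{12}^4 \big)^{1/2} \big( \E H^4 \big)^{1/2} \leq C t N^{1/2 + 1/6 + 1/3} = C t N.
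\end{align*}

\textit{Step 2: the least favorable kernel works for every population.} Fix $K \in \K$ and $h \in (0, 1)$. Put $K_h = (1 - h) K_{\star} + h K \in \K$ and $b_h = b(K_h)$. By the optimality of $K_{\star}$ and the definition of $\Phi$,
\begin{align*}
\Phi(K_{\star}) \geq \Phi(K_h) &= (1 - h) \E [ b_h^{\top} (I + K_{\star}) b_h ] + h \E [ b_h^{\top} (I + K) b_h ] \\
&\geq (1 - h) \Phi(K_{\star}) + h \E [ b_h^{\top} K b_h ].
\end{align*}
Hence $\E [ b_h^{\top} K b_h ] \leq \Phi(K_{\star})$. The expectation is a finite sum, so letting $h \rightarrow 0$ gives $\E [ b(K_{\star})^{\top} K b(K_{\star}) ] \leq \Phi(K_{\star})$. For $y \neq 0$, take $K = y y^{\top} / \| y \|_{N,4}^2$ and apply Step 1.
\end{proof}

\subsubsection{Proof of Theorem \ref{expansion} and Corollary \ref{linearity}}

\begin{proof}
By (\ref{difference}), $N (\hat{\tau} - \tau) = w^{\top} y - w^{\top} (I - P) J \hat{f} - w^{\top} Q \hat{y}$. Substituting $y = J y + Q y$ and $\hat{f} = f + (\hat{f} - f)$ gives the identity
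\begin{align}
\label{decomposition}
N (\hat{\tau} - \tau) = w^{\top} r + \underbrace{w^{\top} P J f}_{R_1} - \underbrace{w^{\top} (I - P) J (\hat{f} - f)}_{R_2} + \underbrace{w^{\top} Q (y - \hat{y})}_{R_3}.
\end{align}
The vector $J f$ is nonrandom, so $\E R_1^2 = f^{\top} J \Gamma J f \leq 21 \sigma^2 t N \| f \|_{N,4}^2$ by Lemma \ref{set_aside}. Lemma \ref{imputation} gives $\E R_3^2 \leq C t N \| y \|_{N,4}^2$.

Since $y$ is fixed, $\hat{f}$ is a function of $U$ and the independent seed. Conditioning on both and using Lemma \ref{trace},
\begin{align}
\label{conditional}
\E [ R_2^2 \mid U, \text{seed} ] \leq 4 \sigma^2 \| J (\hat{f} - f) \|^2 \leq 4 \sigma^2 N \| \hat{f} - f \|_N^2.
\end{align}
Now (\ref{remainder}) follows from $N R^2 \leq 3 (R_1^2 + R_2^2 + R_3^2) / N$.

The first bound in (\ref{r_properties}) is Lemma \ref{set_aside}, and the second holds because $0 \preceq J \preceq I$. For the third, the rows of $Q$ have norm at most $\sqrt{t}$, so
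\begin{align*}
|r_j| \leq |e_j| + \sqrt{t} \, \| e \| \leq \big( N^{1/4} + \sqrt{t N} \big) \| e \|_{N,4}.
\end{align*}

Under the conditions of Corollary \ref{linearity}, $R_1 / \sqrt{N}$ and $R_3 / \sqrt{N}$ tend to zero in $L^2$. By (\ref{conditional}) and Chebyshev's inequality, for each $\eta > 0$,
\begin{align*}
\P ( |R_2| > \eta \sqrt{N} ) \leq \E \min \{ 1, \, 4 \sigma^2 \eta^{-2} \| \hat{f} - f \|_N^2 \} \rightarrow 0.
\end{align*}
The remaining claims of the corollary follow from (\ref{r_properties}).
\end{proof}

\subsubsection{Proof of Theorem \ref{efficiency}}

\begin{proof}
In this proof $C$ may also depend on $B$. Every $f \in \overline{\F}$ satisfies $\| f \|_{N,4} \leq B$, by convexity. Let $M = \Sigma + \rho I$. The vector $\hat{f}$ is the projection of $\tilde{y}$ onto $\overline{\F}$ in the inner product defined by $M$. Let $f^*$ be the projection of $y$. Adding the variational inequalities for the two projections gives
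\begin{align}
\label{basic}
\rho \| \hat{f} - f^* \|^2 \leq (\hat{f} - f^*)^{\top} M (\hat{f} - f^*) \leq (\tilde{y} - y)^{\top} M (\hat{f} - f^*) \leq 2 \sup_{f \in \F} | (\tilde{y} - y)^{\top} M f |.
\end{align}
The last step uses the fact that a linear functional has the same supremum over $\F$ and $\overline{\F}$.

Write $\tilde{y} - y = \eta \circ y$, where $\circ$ is the coordinatewise product and
\begin{align*}
\eta_j = \frac{D_j ( \mathbf{1} \{ j \in A \} - \rho )}{\rho \pi_j} + \frac{D_j - \pi_j}{\pi_j}.
\end{align*}
We have $\E \eta_j^2 \leq 1 / (\rho \pmin)$. Hoeffding's lemma, applied conditionally on $S$, and then (\ref{subgaussian}) show that $\E \exp \{ u^{\top} \eta \} \leq \exp \{ C \| u \|^2 / \rho^2 \}$.

Split $y = y' + y''$, where $y'$ keeps the coordinates with $|y_j| \leq \varepsilon^{-1/2}$. Then $\| y'' \|^2 \leq \varepsilon B^4 N$. Let $f^{(1)}, \dots, f^{(L)} \in \F$ be an $\varepsilon$-cover with $\log L \leq N \varepsilon^2$. Using $\| M f^{(l)} \| \leq C \sqrt{N}$, we obtain
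\begin{align*}
\sup_{f \in \F} | (\eta \circ y)^{\top} M f | \leq \max_{l \leq L} | \eta^{\top} (y' \circ M f^{(l)}) | + C \sqrt{N} \| \eta \circ y'' \| + C \varepsilon \sqrt{N} \| \eta \circ y \|.
\end{align*}
Each variable in the maximum is sub-Gaussian with parameter $C \rho^{-1} \sqrt{N / \varepsilon}$. Since $\log (2L) \leq 2 N \varepsilon^2$, the maximum has expectation at most $C N \sqrt{\varepsilon} / \rho$. The other two terms have expectations at most $C N \sqrt{\varepsilon / \rho}$ and $C N \varepsilon / \sqrt{\rho}$. By (\ref{basic}) and $\rho = \varepsilon^{1/6}$,
\begin{align*}
\E \| \hat{f} - f^* \|_N^2 \leq C \sqrt{\varepsilon} / \rho^2 = C \rho.
\end{align*}

Apply Theorem \ref{expansion} with $f = f^*$. It gives $N \E R^2 \leq C \rho^{1/5}$ and $V(r) \leq V(y - f^*) + C \rho^{1/5}$. By the definition of $f^*$, every $f \in \overline{\F}$ satisfies
\begin{align*}
V(y - f^*) \leq V(y - f) + \rho \| y - f \|_N^2 \leq V(y - f) + 4 B^2 \rho.
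\end{align*}
Finally, $N \E (\hat{\tau} - \tau)^2 \leq ( \sqrt{V(r)} + \sqrt{N \E R^2} )^2$ and $V(r) \leq 4 \sigma^2 B^2$. This proves (\ref{oracle_inequality}), with remainder $C \rho^{1/10} = C \varepsilon^{1/60}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{intervals}}

\begin{proof}
Let the weights $\lambda_j$ be uniformly bounded. The statistic $\tfrac{1}{N} \sum_{j \in S} \lambda_j e_j^2 / \pi_j$ has mean $\tfrac{1}{N} \sum_j \lambda_j e_j^2$. Since $\Cov(D) \preceq \kappa^2 I$, its variance is $\mathcal{O}( \| e \|_{N,4}^4 / N )$. By the triangle inequality, its square root differs from that of $\widehat{\mathsf{MSE}}(\lambda)$ by $\mathcal{O}( \| \hat{f} - f \|_N )$. Therefore
\begin{align}
\label{mse_consistency}
\widehat{\mathsf{MSE}}(\lambda) = \frac{1}{N} \sum_{j = 1}^N \lambda_j e_j^2 + o_p(1),
\end{align}
which proves (c).

For (a), the bounds (\ref{w_subgaussian}) and $\| r \|_N \leq \| e \|_N$ give $\P ( | w^{\top} r | > z \sigma \sqrt{N} \| e \|_N ) \leq 2 e^{-z^2 / 2}$ for all $z > 0$. Combine this with Corollary \ref{linearity} and (\ref{mse_consistency}), and let $z$ increase to $\sqrt{2 \log (2 / \alpha)}$.

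For (b), the sequence $V(r)$ is bounded, so it suffices to consider subsequences along which $V(r) \rightarrow v$. If $v = 0$, then $\sqrt{N} (\hat{\tau} - \tau) \xrightarrow{p} 0$, and the coverage tends to one because $\hat{V}$ is bounded below. If $v > 0$, then $r$ meets the conditions in the definition of an asymptotically Gaussian design, by (\ref{r_properties}). Hence $\sqrt{N} (\hat{\tau} - \tau) \xrightarrow{d} \mathcal{N}(0, v)$. Since $\hat{V} \geq V(e) - o_p(1) \geq v - o_p(1)$, the limiting coverage is at least $1 - \alpha$.
\end{proof}

\subsubsection{Proof of Theorem \ref{sharpness}}

\begin{proof}
\textit{The experiment.} Fix an integer $\Delta \geq 2$, and choose $q_0$ so that $\omega(q) \geq \sqrt{\Delta}$ for all $q \geq q_0$. There are $\Delta$-regular graphs with no cycle shorter than $q_0$ \citep{erdos1963}. Passing to the bipartite double cover and taking disjoint copies, we obtain such a graph that is bipartite, with $m \geq 10 \Delta$ vertices on each side. The units are its $n = m \Delta$ edges $uv$.

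Give the vertices independent signs $\xi_v \in \{ -1, 1 \}$ with mean $\beta = \Delta^{-1/2}$, and set $Z_{uv} = (1 - \xi_u \xi_v) / 2$. The treatment probability is $(1 - 1/\Delta)/2 \in [1/4, 1/2]$. Let $\F_n$ consist of the populations
\begin{align*}
y_{1, uv} = \theta_u + \theta_v, \qquad y_{0, uv} = 0, \qquad \theta \in [-1, 1]^{2m}.
\end{align*}
Their treatment effect is $\tau(\theta) = \tfrac{1}{m} \sum_v \theta_v$. The dimension of the class is at most $2m = 2n / \Delta$. Letting $\Delta \rightarrow \infty$ gives a sequence with $n \rightarrow \infty$ and $d_n = o(n)$.

\medskip
\textit{Moments of the design.} Since $\xi_v - \beta$ has mean zero and lies in $[-2, 2]$, we can construct independent symmetric signs $\zeta_v$, conditionally independent given $\xi$, with $\E [ 2 \zeta_v \mid \xi ] = \xi_v - \beta$. For $a \in \R^n$, let $\bar{a}_v$ be the sum of $a$ over the edges at $v$, and let $W = \sum_{uv} a_{uv} \zeta_u \zeta_v$. Expanding $\xi_u \xi_v - \beta^2$ gives
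\begin{align*}
a^{\top} (Z - \E Z) = - \E \Big[ 2 W + \beta \sum_v \bar{a}_v \zeta_v \, \Big| \, \xi \Big].
\end{align*}
We have $\sum_v \bar{a}_v^2 \leq 2 \Delta \| a \|^2$. Khintchine's inequality says that $\sum_i b_i \zeta_i$ has $L^q$ norm at most $\sqrt{q} \| b \|$. Together with Jensen's inequality, it gives
\begin{align}
\label{chaos}
\| a^{\top} (Z - \E Z) \|_{L^q} \leq 2 \| W \|_{L^q} + \sqrt{2 q} \, \| a \|.
\end{align}

Suppose that $q < q_0$ is even, and expand $\E W^q$. A product of $q$ edge variables $\zeta_u \zeta_v$ has nonzero mean only if the edges that appear an odd number of times form a subgraph in which all degrees are even. Such a subgraph is empty or contains a cycle, and it has fewer than $q_0$ edges, so it is empty. Thus $\E W^q$ is the same as if the edge variables were independent signs, and $\| W \|_{L^q} \leq \sqrt{q} \| a \|$.

For $q \geq q_0$, condition on the signs on one side of the graph. The coefficients of the remaining signs have squared norm at most $\Delta \| a \|^2$, so $\| W \|_{L^q} \leq \sqrt{q \Delta} \| a \| \leq \omega(q) \sqrt{q} \| a \|$. In both cases, (\ref{chaos}) gives (\ref{moments}).

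When $\omega(q) = \sqrt{q}$, use instead ten disjoint copies of the complete bipartite graph with $\Delta$ vertices per side. Then $m = 10 \Delta$ and $2m = \sqrt{40 n} \leq 7 \sqrt{n}$. Hypercontractivity for polynomials of degree two \citep[Theorem 9.21]{odonnell2014} gives $\| W \|_{L^q} \leq (q - 1) \| a \|$, and (\ref{moments}) again follows from (\ref{chaos}).

\medskip
\textit{The lower bound.} Let $\mu$ be the prior under which the $\theta_v$ are independent with density $\cos^2(\pi x / 2)$ on $[-1, 1]$. The square root of this density is absolutely continuous on $\R$, and its derivative has squared $L^2$ norm $\pi^2 / 4$. So shifting the density by $\pm h$ moves its square root by at most $h \pi / 2$ in $L^2$. Squared Hellinger distance is subadditive over products, and total variation is at most the $L^2$ distance between root densities. With $h = 1 / (\pi \sqrt{2m})$, it follows that for every sign vector $\xi$ the total variation distance between $\mu$ and its shift by $h \xi$ is at most $\sqrt{2m} \, h \pi / 2 = 1/2$.

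By Chebyshev's inequality, $\sum_v \xi_v \geq m \beta$ with probability at least $1 - 2 \Delta / m \geq 4/5$. Fix such a $\xi$, along with any auxiliary randomness used by $T$. Every treated edge has $\xi_u + \xi_v = 0$, so the parameters $\theta$ and $\theta + h \xi$ produce identical data. However,
\begin{align*}
\tau(\theta + h \xi) - \tau(\theta) \geq h \beta = \frac{1}{\pi \sqrt{2n}} > \frac{2}{9 \sqrt{n}}.
\end{align*}
The set $E = \{ \theta \in [-1, 1]^{2m} : |T - \tau(\theta)| < 1 / (9 \sqrt{n}) \}$ is therefore disjoint from $E + h \xi$, and
\begin{align*}
1 \geq \mu(E) + \mu(E + h \xi) \geq 2 \mu(E) - \tfrac{1}{2}.
\end{align*}
Hence $\mu(E) \leq 3/4$. Averaging over $\xi$ and the auxiliary randomness, the $\mu$-average of the probability in (\ref{lower_bound}) is at least $\tfrac{4}{5} \cdot \tfrac{1}{4} = \tfrac{1}{5}$. The supremum over $\F_n$ is at least this average.
\end{proof}

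\end{document}
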